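\documentclass[12pt]{article}
\title{Shelah's conjecture and the henselianity of NIP rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NIP}{\ensuremath{\mathrm{NIP}}}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Inf}{\mathrm{Inf}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
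\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
Call a field of characteristic zero classical if it is algebraically closed, real closed, or admits a nontrivial henselian valuation. We prove that an $\NIP$ commutative ring is a finite product of henselian local rings, provided that its residue fields of characteristic zero at non-maximal primes are classical. Hence Shelah's conjecture on $\NIP$ fields implies Johnson's generalized henselianity conjecture. The main step is that no $\NIP$ expansion of a classical field defines two independent field topologies. This rests on a bound for roots of polynomials in $\NTP$ topological fields, which we derive from the $\NTP$ Baire category theorem.
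\end{abstract}

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45, 03C60 (Primary); 12J99, 13J15 (Secondary).}

\section{Introduction}

This paper uses a tool from tame topology to connect two conjectures about $\NIP$ algebraic structures. The first, \emph{Shelah's conjecture}, asserts that every infinite $\NIP$ field is separably closed, real closed, or admits a nontrivial henselian valuation. It holds in finite dp-rank~\cite{Joh20}, and it would lead to a classification of all $\NIP$ fields~\cite{AJ24}. The second, Johnson's \emph{generalized henselianity conjecture}~\cite{Joh22, Joh23}, asserts that every $\NIP$ commutative ring is a finite product of henselian local rings. Its restriction to valuation rings is known as the \emph{henselianity conjecture}.

Halevi, Hasson and Jahnke~\cite{HHJ20} derived the henselianity conjecture from Shelah's conjecture. Johnson proved the generalized conjecture for $\mathbb{F}_p$-algebras~\cite{Joh22}, for domains of finite dp-rank and, assuming the henselianity conjecture, for Noetherian domains~\cite{Joh23}. To our knowledge, it has remained open whether the conjecture for arbitrary rings follows from the conjectural description of $\NIP$ fields. Our first main result shows that it does. We call a field \emph{classical} if it has characteristic zero and is algebraically closed, real closed, or admits a nontrivial henselian valuation.

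\begin{thmA}\label{thm:rings}
Let $R$ be an $\NIP$ commutative ring. Suppose that, for every non-maximal prime ideal $\pp$, the field $\Frac(R/\pp)$ is classical or has positive characteristic. Then:
\begin{enumerate}
\item The prime ideals containing any given prime ideal of $R$ form a chain.
\item $R$ is a finite product of henselian local rings.
\end{enumerate}
In particular, Shelah's conjecture implies the generalized henselianity conjecture.
\end{thmA}

We do not prove either conjecture outright. Theorem~\ref{thm:rings} says that any counterexample to the conjecture on rings has a counterexample to Shelah's conjecture among its residue fields. It requires no finiteness assumption on the ring or on its dp-rank.

Following Johnson~\cite{Joh25}, we approach the problem through field topologies. Two topologies on a field are \emph{independent} if every nonempty open set of one meets every nonempty open set of the other. Two incomparable primes of a domain give rise to independent topologies on one of its residue fields, and so Theorem~\ref{thm:rings} reduces to our second main result. See Section~\ref{sec:prelim} for the terminology.

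\begin{thmA}\label{thm:independent}
Let $K$ be an $\NIP$ expansion of a classical field. Then no two definable topologies on $K$ are independent. If $K$ is not algebraically closed, then every definable topology on $K$ refines the standard (order or henselian) topology.
\end{thmA}

For topologies given by valuations or orders, results of this kind are due to Johnson~\cite[Chapter 11]{Joh16} and to Halevi, Hasson and Jahnke~\cite{HHJ20}. In that setting the roots of a monic polynomial are bounded in terms of its coefficients. This can fail for a general field topology, even in an $\NIP$ structure (Example~\ref{ex:topologies}), and that failure is the main obstacle. We show that enough of the property survives under the weaker assumption $\NTP$. Given a monic polynomial $f\in K[X]$ of degree $n$, let $T(f)\subseteq K^n$ be the set of characteristic polynomials of elements of the $K$-algebra $K[X]/(f)$.

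\begin{thmA}\label{thm:roots}
Let $K$ be an $\NTP$ expansion of a field, equipped with a definable topology. Let $f_0\in K[X]$ be monic and separable, and suppose that $T(f_0)$ is somewhere dense. Then there exist a neighborhood $W$ of $f_0$ and a bounded set $B\subseteq K$ such that every root in $K$ of every polynomial in $W$ belongs to $B$.
\end{thmA}

The idea behind Theorem~\ref{thm:roots} is taken from the work of And\'ujar Guerrero~\cite{AG26} on open cores. He shows, extending a result of Walsberg~\cite{Wal22}, that $\NTP$ uniform structures satisfy a Baire category theorem in which directed definable unions take the place of countable unions. We apply it as in the proof of Banach's open mapping theorem, and find an open set of polynomials with bounded \emph{approximate} roots. There is no completeness with which to make these exact. Instead, again as in~\cite{AG26}, we pass to a type-definable set in a saturated model, which here is the ideal of infinitesimals. Modulo this ideal, the difference between exact and approximate roots is controlled by idempotents, and $\NTP$ allows only finitely many of those.

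The paper is organized as follows. Section~\ref{sec:prelim} contains conventions and the facts that we quote. In Section~\ref{sec:hull} we study bounded elements modulo infinitesimals. In Section~\ref{sec:ntp} we prove Theorem~\ref{thm:roots} and deduce an approximation theorem for curves. In Section~\ref{sec:nip} we prove Theorem~\ref{thm:independent}. Finally, in Section~\ref{sec:rings} we prove Theorem~\ref{thm:rings} and record some consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model-theoretic conventions}

Rings are commutative and unital. Rings and fields may carry additional structure, and ``definable'' allows parameters.

A structure has the \emph{independence property} if there is a formula $\varphi(x,y)$ such that, for every $m$, there are tuples $a_1,\ldots,a_m$ and $b_J$, for $J\subseteq\{1,\ldots,m\}$, with $\varphi(b_J,a_i)$ true exactly when $i\in J$. Otherwise it is $\NIP$. A structure has $\TP$ if there is a definable family which, for all $k$ and $m$, contains sets $X_{i,j}$, for $1\leq i\leq k$ and $1\leq j\leq m$, such that
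\begin{enumerate}[(1)]
\item the sets $X_{i,1},\ldots,X_{i,m}$ are pairwise disjoint for each $i$,
\item $\bigcap_{i} X_{i,\eta(i)}\neq\emptyset$ for each $\eta:\{1,\ldots,k\}\to\{1,\ldots,m\}$.
\end{enumerate}
Otherwise it is $\NTP$. Both $\NIP$ and $\NTP$ are preserved under elementary equivalence and interpretations, and the former implies the latter.

A subset of $M^n$ is \emph{externally definable} if it is the trace of a set definable in an elementary extension of the structure $M$. The \emph{Shelah expansion} $M^{\Sh}$ is obtained by naming all such sets. By a theorem of Shelah, if $M$ is $\NIP$ then so is $M^{\Sh}$ (see~\cite[Chapter 3]{Sim15}).

\subsection{Field topologies}

A \emph{field topology} on $K$ is a non-discrete Hausdorff topology for which the field operations are continuous. Its nonempty open sets are infinite, so the zero set of a nonzero polynomial is closed and nowhere dense in $K^n$. We identify monic polynomials of degree $n$ with points of $K^n$.

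A set $B\subseteq K$ is \emph{bounded} if, for every neighborhood $V$ of $0$, there is a neighborhood $V'$ of $0$ with $V'B\subseteq V$. Finite sets are bounded, and so are the union, sum and product of two bounded sets. If $U$ is a bounded neighborhood of $0$, then the sets $cU$, for $c\in K^\times$, form a basis of neighborhoods of $0$, and a set is bounded iff it is contained in one of them. In particular this family is both upward and downward directed. See~\cite{PZ78} for these basic facts.

\begin{definition}
A \emph{definable topology} on $K$ is a field topology for which $0$ has a definable bounded neighborhood.
\end{definition}

The neighborhood can always be taken open and symmetric. Johnson~\cite{Joh25} showed that on an $\NIP$ field every field topology with a definable basis is of this kind, although we will not need this.

\begin{example}\label{ex:topologies}
\begin{enumerate}
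\item Let $R$ be a local domain that is not a field, and let $K=\Frac(R)$. The sets $cR$, for $c\in K^\times$, are a basis at $0$ for a field topology in which $R$ is bounded, called the \emph{$R$-adic topology}. Inversion is continuous because $(1+cR)^{-1}=1+cR$ for every $c$ in the maximal ideal.
\item Let $K$ be an algebraically closed field of characteristic zero, with a nontrivial valuation ring $\Oo$ and a derivation $\delta$ whose graph is dense in $K^2$. There are $\NIP$ structures of this form~\cite{CKP23}. Let $R=\{x\in\Oo : \delta x\in\Oo\}$. The $R$-adic topology is the one induced by the map $x\mapsto(x,\delta x)$. Taking $\delta x$ large, and $x$ very small in comparison, we see that the roots of the polynomials near $X^2$ are unbounded. So separability is needed in Theorem~\ref{thm:roots}.
\end{enumerate}
\end{example}

\begin{definition}
A field topology on $K$ is \emph{weakly henselian} if, for every monic separable $f_0\in K[X]$, every root $t_0\in K$ of $f_0$ and every neighborhood $P$ of $t_0$, all polynomials in some neighborhood of $f_0$ have a root in $P$.
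\end{definition}

Let $K$ be a classical field that is not algebraically closed. Its \emph{standard topology} is the order topology if $K$ is real closed, and otherwise the topology of a nontrivial henselian valuation on $K$.

\begin{fact}[\cite{PZ78}, Section 7, and \cite{Pre91}]\label{fct:standard}
The standard topology is a definable topology in the pure field $K$. It satisfies the implicit and inverse function theorems for polynomials. In particular it is weakly henselian, and the image of a polynomial map $K^n\to K^n$ with nonzero Jacobian determinant has nonempty interior.
\end{fact}

The following is a familiar form of the approximation theorem for absolute values.

\begin{lemma}\label{lem:dichotomy}
Let $\sigma$ be the standard topology and $\tau$ any field topology on $K$. Then $\tau$ either refines $\sigma$ or is independent of it.
\end{lemma}
\begin{proof}
If some $\tau$-neighborhood $N$ of $0$ is $\sigma$-bounded, then every $\sigma$-neighborhood of $0$ contains a set $cN$ with $c\neq 0$, and so $\tau$ refines $\sigma$. Otherwise every $\tau$-neighborhood of $0$ contains elements $x$ that are arbitrarily large for the order or valuation. Given $a,b\in K$, the corresponding elements $a+(b-a)/(1+x)$ come arbitrarily close to $a$ in $\sigma$ and, at the same time, to $b$ in $\tau$.
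\end{proof}

\subsection{Prime ideals in $\NIP$ rings}

\begin{fact}[\cite{Joh22}]\label{fct:johnson}
Let $R$ be an $\NIP$ ring.
\begin{enumerate}[(1)]
\item Every prime ideal of $R$ is externally definable.
\item If $R$ is a domain of positive characteristic, then its prime ideals form a chain.
\end{enumerate}
\end{fact}

\section{Hulls of topological fields}\label{sec:hull}

Let $\tau$ be a definable topology on $K$, with a definable bounded neighborhood $U$ of $0$. Fix a $|K|^+$-saturated elementary extension $K^*$, and write $X^*$ for the interpretation in $K^*$ of a definable set $X$. As in~\cite{PZ78}, we consider
\[
\Fin=\bigcup_{c\in K^\times} cU^*, \qquad \Inf=\bigcap_{c\in K^\times} cU^*.
\]
By the properties of bounded sets, $\Fin$ is a subring of $K^*$ containing $K$, and $\Inf$ is an ideal of $\Fin$ with $\Inf\cap K=\{0\}$. We call the $K$-algebra $H=\Fin/\Inf$ a \emph{hull} of $\tau$.

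A nonzero ring is \emph{connected} if its only idempotents are $0$ and $1$.

\begin{lemma}\label{lem:idempotents}
If $K$ is $\NTP$, then $H$ has finitely many idempotents. Equivalently, $H$ is a finite product of connected rings.
\end{lemma}
\begin{proof}
Suppose otherwise, and fix $k$ and $m$. The idempotents form an infinite Boolean algebra, so there are $e_1,\ldots,e_k\in\Fin$ whose classes in $H$ are nonzero pairwise orthogonal idempotents. Let $a_1,\ldots,a_m\in K$ be distinct. None of the elements $(a_j-a_{j'})e_i$, for $j\neq j'$, is in $\Inf$, so we may pick $c\in K^\times$ such that none of them is in $cU^*-cU^*$. Then, for each $i$, the sets
\[
X_{i,j}=\{x\in K^* : xe_i-a_je_i\in cU^*\}, \qquad 1\leq j\leq m,
\]
are pairwise disjoint. Given $\eta$, the element $x=\sum_i a_{\eta(i)}e_i$ satisfies $xe_i-a_{\eta(i)}e_i\in\Inf$ for all $i$, and so it lies in $\bigcap_i X_{i,\eta(i)}$. The sets $X_{i,j}$ belong to a definable family that does not depend on $k$ or $m$, so $K$ has $\TP$.
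\end{proof}

The next lemma is standard commutative algebra.

\begin{lemma}\label{lem:connected-roots}
Let $D$ be a connected $K$-algebra and let $f\in K[X]$ be monic and separable. Any two distinct roots of $f$ in $D$ differ by a unit. In particular, $f$ has at most $\deg f$ roots in $D$.
\end{lemma}
\begin{proof}
Let $\rho\neq\rho'$ be roots, and write $f=(X-\rho)g$ in $D[X]$. By separability, $g(\rho)=f'(\rho)$ is a unit. Put $a=\rho'-\rho$ and $b=g(\rho')$. Then $ab=0$ and, since $b\equiv g(\rho)$ modulo $a$, there are $u,v\in D$ with $ua+vb=1$. It follows that $ua$ is idempotent. If $ua=0$, then $b$ is a unit and $a=0$, which is false. So $ua=1$. Finally, if $\rho_1,\ldots,\rho_k$ are roots whose differences are units, then $\prod_i(X-\rho_i)$ divides $f$, and so $k\leq\deg f$.
\end{proof}

Together, Lemmas~\ref{lem:idempotents} and~\ref{lem:connected-roots} show that, if $K$ is $\NTP$, a separable polynomial over $K$ has only finitely many roots in $H$. We now show that the hull can be made connected by coarsening the topology.

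\begin{lemma}\label{lem:coarsening}
Suppose that $K$ is $\NTP$. Then $K^{\Sh}$ has a definable topology $\sigma$, coarser than $\tau$, whose hulls are connected.
\end{lemma}
\begin{proof}
Let $N_c$ be the image of $cU^*$ in $H$. The sets $N_c$, for $c\in K^\times$, form a basis at $0$ for a Hausdorff ring topology on $H$, in which they are bounded, and the inclusion $K\to H$ is continuous. Note that, if $c'U+c'U\subseteq cU$, then the full preimage of $N_{c'}$ in $\Fin$ is contained in $cU^*$.

By Lemma~\ref{lem:idempotents}, $H$ has a minimal nonzero idempotent $e$. Fix a lift $\tilde e\in\Fin$. The map $K\to H$ given by $x\mapsto ex$ is additive, multiplicative, injective and $\tau$-continuous. So the topology $\sigma$ that it induces on $K$ is a Hausdorff ring topology coarser than $\tau$, and in particular it is not discrete. The externally definable set
\[
V=\{x\in K : \tilde e x\in U^*\}
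\]
lies between two sets of the form $\{x\in K : ex\in N_c\}$, and so it is a bounded $\sigma$-neighborhood of $0$.

To see that $\sigma$ is a field topology, it suffices to check that inversion is continuous at $1$. Given $d\in K^\times$, choose $c$ with $-1\notin cU$ and $(1+cU)^{-1}\subseteq 1+dU$. Let $x\in K$ satisfy $ex\in N_c$. Then $1+ex$ is a unit of $H$ with inverse in $1+N_d$. Since $e(1+x)=e(1+ex)$, we get that $1+x\neq 0$ and
\[
e\big((1+x)^{-1}-1\big)=e\big((1+ex)^{-1}-1\big)\in eN_d.
\]
The sets $eN_d$ become arbitrarily small, as required.

Now suppose that some hull of $\sigma$ has an idempotent other than $0$ and $1$. By elementarity there are $c_1,c_2\in K^\times$ such that, for every $c\in K^\times$, some $u\in K$ satisfies
\[
u\in c_1V,\qquad u\notin c_2V,\qquad u-1\notin c_2V,\qquad u^2-u\in cV.
\]
For such $u$, the element $s=\tilde e u$ of $K^*$ satisfies
\begin{equation}\label{eq:s}
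s\in c_1U^*,\qquad s\notin c_2U^*,\qquad s-\tilde e\notin c_2U^*.
\end{equation}
Moreover, since $u\in K$ and $\tilde e^2-\tilde e\in\Inf$, we have $\tilde e s-s\in\Inf$ and $s^2-s\in cU^*+\Inf$. By saturation there is $s\in K^*$ satisfying~\eqref{eq:s} for which both $\tilde es-s$ and $s^2-s$ lie in $\Inf$. Its class in $H$ is an idempotent strictly between $0$ and $e$, contradicting the choice of $e$.
\end{proof}

\section{\NTP{} topological fields}\label{sec:ntp}

In this section we prove Theorem~\ref{thm:roots}. We start from the $\NTP$ Baire category theorem. The case that we need is an instance of~\cite[Proposition 5.2]{AG26}, and goes back to~\cite[Section 4]{Wal22}. For the convenience of the reader we recall the argument, which is that of~\cite[Lemma 5.1]{AG26}.

\begin{fact}[$\NTP$ Baire category theorem]\label{fct:baire}
Let $K$ be an $\NTP$ field with a definable topology, and let $\Cc$ be an upward directed definable family of closed nowhere dense subsets of $K^n$. Then $\bigcup\Cc$ is nowhere dense.
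\end{fact}
\begin{proof}
Take $U$ open and symmetric, and call the sets $(cU)^n$ boxes. Suppose that $\bigcup\Cc$ is dense in a nonempty open set $Z$. Fix $m$, and let $\Ww$ be a finite family of nonempty open subsets of $Z$. By directedness, some $C\in\Cc$ meets every $W\in\Ww$. Let $N_1$ be any box. Given a box $N_j$, pick for each $W\in\Ww$ a point $x_W\notin C$ in the nonempty open set $W\cap(C+N_j)$. Then pick a box $N_{j+1}\subseteq N_j$ such that each $x_W+N_{j+1}$ is disjoint from $C+N_{j+1}$. The annuli
\[
(C+N_j)\setminus(C+N_{j+1}),\qquad 1\leq j\leq m,
\]
are pairwise disjoint, and each contains a nonempty open subset of each $W\in\Ww$. Start with $\Ww=\{Z\}$, and repeat the construction using these open subsets as the next family $\Ww$. The successive rows of annuli witness $\TP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
We may assume that $n=\deg f_0\geq 2$. We identify $E=K[X]/(f_0)$ with $K^n$ through the basis $1,X,\ldots,X^{n-1}$. Let $\chi:E\to K^n$ be the polynomial map sending an element to its characteristic polynomial, so that $T(f_0)=\chi(E)$. For any $K$-algebra $D$ and any $\theta\in D[X]/(f_0)$, let $M_\theta$ be the matrix of $1,\theta,\ldots,\theta^{n-1}$ in the above basis. Recall the identity
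\begin{equation}\label{eq:disc}
\disc\chi(\theta)=(\det M_\theta)^2\,\disc f_0.
\end{equation}

The closures of the sets $\chi((cU)^n)$, for $c\in K^\times$, form an upward directed definable family whose union contains $T(f_0)$. By Fact~\ref{fct:baire}, there exist a set $B_1=cU$ and a nonempty open set $W_1$ contained in the closure of $\chi(B_1^n)$, where $B_1^n$ is the cartesian power. After removing the zero set of the discriminant, we may assume that every polynomial in $W_1$ is separable.

\begin{claim}
There is a bounded set $B_2$ containing every root in $K$ of every $f\in W_1$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $H$ be a hull of the topology. By Lemmas~\ref{lem:idempotents} and~\ref{lem:connected-roots}, $f_0$ has finitely many roots in $H$. So there is a definable bounded set $B_0$ such that $\rho^i$ has a lift in $B_0^*$ for every such root $\rho$ and every $i<n$. Let $B_2$ be the sum of $U$ and $n$ copies of $B_1B_0$.

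Let $f\in W_1$, and let $t\in K$ be a root of $f$. By saturation, there is a tuple in $(B_1^*)^n$ whose image under $\chi$ differs from $f$ by an element of $\Inf^n$. Reducing modulo $\Inf$, we obtain an element $\theta=\sum_{i<n}\theta_iX^i$ of $H[X]/(f_0)$ whose characteristic polynomial is exactly $f$, and whose coefficients have lifts in $B_1^*$. Since $\disc f\in K^\times$, equation~\eqref{eq:disc} shows that $M_\theta$ is invertible over $H$. Hence $Y\mapsto\theta$ defines an isomorphism of $H$-algebras $H[Y]/(f)\to H[X]/(f_0)$.

Because $f(t)=0$, it follows that there is an $H$-algebra homomorphism $H[X]/(f_0)\to H$ sending $\theta$ to $t$. It sends $X$ to some root $\rho$ of $f_0$, and so $t=\sum_{i<n}\theta_i\rho^i$ in $H$. As $\Inf\subseteq U^*$, we conclude that $t\in B_2^*\cap K=B_2$.
\end{proof}

It remains to move from $W_1$ to a neighborhood of $f_0$, which we do by a Tschirnhaus transformation. Pick $g\in K[X]$ whose class in $E$ has its characteristic polynomial in $W_1$. For $f$ monic of degree $n$, let $\gamma(f)$ be the characteristic polynomial of the class of $g$ in $K[X]/(f)$, and let $M(f)$ be the matrix of $1,g,\ldots,g^{n-1}$ in the basis $1,X,\ldots,X^{n-1}$ of this algebra. Both depend polynomially on $f$. We have $\gamma(f_0)\in W_1$, and $M(f_0)$ is invertible by~\eqref{eq:disc}.

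By continuity, there is a neighborhood $W$ of $f_0$ on which $\gamma(f)\in W_1$, the matrix $M(f)$ is invertible, and the entries of $M(f)^{-1}$ stay in a fixed bounded set. For $f\in W$ we may therefore write
\[
X\equiv\sum_{i<n}b_i(f)\,g^i \pmod f,
\]
with the $b_i(f)$ in that bounded set. If $t\in K$ is a root of $f$, then $g(t)$ is a root of $\gamma(f)$, and so $g(t)\in B_2$. Hence $t=\sum_{i<n}b_i(f)g(t)^i$ lies in a bounded set that depends on neither $f$ nor $t$.
\end{proof}

\subsection{Approximation on curves}

Independence of two topologies is an approximation property of the affine line. We now transfer it to arbitrary curves. For valuations, related statements appear in~\cite{Kol07} and~\cite[Chapter 11]{Joh16}. We use a function on the curve whose only zero is the point to be approximated. Theorem~\ref{thm:roots} does not apply to the totally ramified fiber over $0$, but after rescaling it applies to suitable fibers nearby.

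\begin{proposition}\label{prop:curves}
Let $K$ be an $\NTP$ field of characteristic zero. Let $\sigma$ and $\tau$ be independent field topologies on $K$ such that
\begin{enumerate}[(a)]
\item $\sigma$ is weakly henselian,
\item $\tau$ is a definable topology, and $T(X^n-1)$ is somewhere $\tau$-dense for every $n\geq 2$.
\end{enumerate}
Let $C\subseteq\mathbb{A}^m$ be a smooth geometrically irreducible curve over $K$. Then every infinite $\sigma$-open subset $O$ of $C(K)$ meets every nonempty $\tau$-open subset $O'$ of $C(K)$.
\end{proposition}
\begin{proof}
Fix $P\in O'$ and a uniformizer $z\in K(C)$ at $P$. By the Riemann--Roch theorem, for some $n\geq 2$ there is a function on the smooth projective model of $C$ with pole divisor $nP$. Let $h\in K(C)$ be its reciprocal, rescaled so that $z^n/h$ takes the value $1$ at $P$.

The extension $K(C)/K(h)$ has degree $n$ and is totally ramified over $h=0$. Let $A$ be the ring of rational functions in $K(w)$ that are regular at $w=0$. By~\cite[Chapter I, Proposition 18]{Ser79}, the minimal polynomial of $z$ over $K(h)$ is $F(h,Z)$, for an Eisenstein polynomial
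\[
F(w,Z)=Z^n+w\sum_{j<n}a_j(w)Z^j,\qquad a_j\in A,
\]
and every function regular at $P$ has the form $\sum_{j<n}b_j(h)z^j$ with $b_j\in A$. Our normalization gives $a_0(0)=-1$. Writing each coordinate function of $C$ in this form, we obtain a tuple $\beta(w,Z)\in A[Z]^m$ with $\beta(0,0)=P$. It is the inverse of the birational map $(h,z)$ from $C$ to the plane curve $F=0$.

A birational map of curves is an isomorphism away from finitely many points. So there is a finite set $\Sigma\subseteq K$ such that, for every $w\in K\setminus\Sigma$:
\begin{enumerate}[(i)]
\item the coefficients of $F$ and $\beta$ are regular at $w$, and $F(w,Z)$ is separable,
\item $t\mapsto\beta(w,t)$ is a bijection from the roots of $F(w,Z)$ in $K$ onto $\{Q\in C(K): h(Q)=w\}$.
\end{enumerate}

Since $O$ is infinite, it contains a point $Q_0$ with $w_0=h(Q_0)\in K\setminus\Sigma$. Write $Q_0=\beta(w_0,t_0)$ as in (ii). By (a) and (i), for every $w$ sufficiently $\sigma$-close to $w_0$, the polynomial $F(w,Z)$ has a root $t$ so close to $t_0$ that $\beta(w,t)\in O$. Thus there is a nonempty $\sigma$-open subset of $K$ consisting of values of $h$ at points of $O$. By independence, it suffices to prove the following.

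\begin{claim}
There is a nonempty $\tau$-open set $\Omega\subseteq K$ such that every $Q\in C(K)$ with $h(Q)\in\Omega$ belongs to $O'$.
\end{claim}

In the rest of the proof, topological terms refer to $\tau$. Since $\beta$ is continuous at $(0,0)$, there is a neighborhood $N$ of $0$ such that every point of $C(K)$ of the form $\beta(w,t)$, with $w,t\in N$, belongs to $O'$. Consider
\[
G_{\varepsilon,u}(Z)=\varepsilon^{-n}F(\varepsilon^nu,\varepsilon Z)=Z^n+u\sum_{j<n}\varepsilon^ja_j(\varepsilon^nu)Z^j.
\]
The coefficients on the right are rational functions of $(\varepsilon,u)$ that are regular at $(0,1)$, and $G_{0,1}=Z^n-1$. By (b) and Theorem~\ref{thm:roots}, there exist a bounded set $B$, a neighborhood $V_0$ of $0$, and a bounded open neighborhood $V_1$ of $1$, such that all roots of $G_{\varepsilon,u}$ in $K$ lie in $B$ whenever $\varepsilon\in V_0$ and $u\in V_1$.

Choose a nonzero $\varepsilon\in V_0$ with $\varepsilon B\subseteq N$ and $\varepsilon^nV_1\subseteq N$, and let $\Omega=\varepsilon^nV_1\setminus\Sigma$. Suppose that $h(Q)=w=\varepsilon^nu\in\Omega$. By (ii), $Q=\beta(w,t)$ for some root $t\in K$ of $F(w,Z)$. Then $t/\varepsilon$ is a root of $G_{\varepsilon,u}$, so $t\in\varepsilon B\subseteq N$. Since also $w\in N$, we get that $Q\in O'$. This proves the claim and the proposition.
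\end{proof}

\section{$\NIP$ topological fields}\label{sec:nip}

We now prove Theorem~\ref{thm:independent}. We first show that the situation of Proposition~\ref{prop:curves} cannot occur definably in an $\NIP$ field. The idea of obtaining the independence property by comparing two branches of the square root is due to Johnson~\cite[Chapter 11]{Joh16}.

\begin{proposition}\label{prop:IP}
An $\NIP$ field $K$ of characteristic zero has no independent definable topologies $\sigma$ and $\tau$ satisfying conditions (a) and (b) of Proposition~\ref{prop:curves}.
\end{proposition}
\begin{proof}
Suppose that it does. Choose a definable $\sigma$-open set $S$ and a definable $\tau$-open set $S'$, both containing $1$, with $S\cap(-S)=\emptyset$ and $S'\cap(-S')=\emptyset$. We show that the formula
\[
\varphi(y,a):\qquad \exists x\,\big(x^2=y+a\ \wedge\ x\in S\cap S'\big)
\]
witnesses the independence property.

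Fix $m\geq 1$. By independence $S\cap S'$ is infinite, so it contains distinct elements $r_1,\ldots,r_m$. Their squares $a_i=r_i^2$ are distinct and nonzero. Let $C$ be the curve in the variables $y,x_1,\ldots,x_m$ given by
\[
x_i^2=y+a_i,\qquad 1\leq i\leq m.
\]
It is smooth by the Jacobian criterion, since at most one $x_i$ vanishes at any point. It is geometrically irreducible by Kummer theory, since its coordinate ring is free over $K[y]$ and the $y+a_i$ are independent modulo squares in $K^{\mathrm{alg}}(y)$.

Let $O$ be the $\sigma$-open set of points of $C(K)$ with $x_i\in S$ for all $i$. Applying (a) to the polynomials $X^2-a_i$, we see that $O$ has a point above every $y$ sufficiently $\sigma$-close to $0$. So $O$ is infinite. For $J\subseteq\{1,\ldots,m\}$, let $O'_J$ be the $\tau$-open set of points of $C(K)$ with $x_i\in S'$ for $i\in J$ and $x_i\in -S'$ for $i\notin J$. It contains one of the points $(0,\pm r_1,\ldots,\pm r_m)$.

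By Proposition~\ref{prop:curves} there is a point $(y_J,x_1,\ldots,x_m)$ in $O\cap O'_J$. If $i\in J$, then $x_i$ witnesses $\varphi(y_J,a_i)$. If $i\notin J$, then the square roots of $y_J+a_i$ are $x_i\notin S'$ and $-x_i\notin S$, and so $\varphi(y_J,a_i)$ fails.
\end{proof}

An algebraically closed field has no standard topology to play the role of $\sigma$. A second application of Theorem~\ref{thm:roots} provides a substitute.

\begin{lemma}\label{lem:acf}
Let $K$ be an $\NIP$ expansion of an algebraically closed field, and let $\tau$ be a definable topology on $K$. Then $K^{\Sh}$ has a weakly henselian definable topology coarser than $\tau$.
\end{lemma}
\begin{proof}
Let $\sigma$ be given by Lemma~\ref{lem:coarsening}. We work with $\sigma$ in the $\NIP$ structure $K^{\Sh}$, and use the notation of Section~\ref{sec:hull} for it, so the hull $H$ is connected.

Let $f_0$ be monic and separable of degree $n$, let $t_0\in K$ be a root, and let $P$ be a definable neighborhood of $t_0$. Suppose that every neighborhood of $f_0$ contains a polynomial with no root in $P$. By saturation, there is a monic $f\in K^*[X]$ with $f-f_0\in\Inf[X]$ and no root in $P^*$. Write $f=\prod_{i=1}^n(X-\rho_i)$ over $K^*$.

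Since $K[X]/(f_0)\cong K^n$ and $K$ is algebraically closed, we have $T(f_0)=K^n$. So Theorem~\ref{thm:roots} applies, with $W$ and $B$ that may be taken definable. By elementarity, every $\rho_i$ lies in $\Fin$. Their classes $\bar\rho_i\in H$ are roots of $f_0$, and $\prod_i(t_0-\bar\rho_i)=f_0(t_0)=0$. These factors cannot all be units so, by Lemma~\ref{lem:connected-roots}, $t_0=\bar\rho_i$ for some $i$. But then $\rho_i\in t_0+\Inf\subseteq P^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Suppose first that $K$ is algebraically closed, and that $\tau_1$ and $\tau_2$ are independent definable topologies. By Lemma~\ref{lem:acf}, $K^{\Sh}$ has a weakly henselian definable topology $\sigma$ coarser than $\tau_1$. It is still independent of $\tau_2$. Since $T(X^n-1)=K^n$ for every $n$, this contradicts Proposition~\ref{prop:IP} applied to $K^{\Sh}$.

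Now suppose that $K$ is not algebraically closed. Let $\sigma$ be its standard topology, which is definable and weakly henselian by Fact~\ref{fct:standard}. Let $\tau$ be a definable topology that does not refine $\sigma$. By Lemma~\ref{lem:dichotomy}, $\sigma$ and $\tau$ are independent. Consider the characteristic polynomial map of $K[X]/(X^n-1)$. After a linear change of variables over $K^{\mathrm{alg}}$ it is given, up to signs, by the elementary symmetric polynomials, so its Jacobian determinant is nonzero. By Fact~\ref{fct:standard}, $T(X^n-1)$ has nonempty $\sigma$-interior, and hence it is $\tau$-dense. This again contradicts Proposition~\ref{prop:IP}. So every definable topology refines $\sigma$. As $\sigma$ has two disjoint nonempty open sets, no two of its refinements are independent.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:independent}, $\NIP$ cannot be weakened to $\NTP$. An algebraically closed field with two independent valuations is $\NTP$ by~\cite[Chapter 11]{Joh16}.
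\end{remark}

\section{$\NIP$ rings}\label{sec:rings}

It remains to pass from topologies to rings. That the generalized henselianity conjecture can be reformulated in terms of field topologies was shown by Johnson~\cite{Joh25}. We give the reduction in full, since we need to keep track of the fields involved.

\begin{lemma}\label{lem:primes}
Let $\pp_1$ and $\pp_2$ be nonzero prime ideals of a domain $D$, and suppose that $\pp_1\cap\pp_2$ contains no nonzero prime ideal. Then the $D_{\pp_1}$-adic and $D_{\pp_2}$-adic topologies on $K=\Frac(D)$ are independent.
\end{lemma}
\begin{proof}
Let $S=(D\setminus\pp_1)(D\setminus\pp_2)$. A prime ideal disjoint from $S$ is contained in $\pp_1\cap\pp_2$, so it is zero. Hence $S^{-1}D=K$, and every $x\in K$ has the form $a/(s_1s_2)$ with $a\in D$ and $s_i\in D\setminus\pp_i$. One of $s_1$, $s_2$ and $s_1+s_2$ lies outside $\pp_1\cup\pp_2$. Write it as $s=\lambda_1s_1+\lambda_2s_2$, with $\lambda_i\in\{0,1\}$. Then
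\[
x=\frac{a\lambda_2}{ss_1}+\frac{a\lambda_1}{ss_2}\in D_{\pp_1}+D_{\pp_2}.
\]
So $K=cD_{\pp_1}+cD_{\pp_2}$ for every nonzero $c\in D$. Given a neighborhood of $0$ in each topology, a single such $c$ places $cD_{\pp_1}$ inside the first and $cD_{\pp_2}$ inside the second. Independence follows.
\end{proof}

\begin{lemma}\label{lem:product}
Let $R$ be an $\NIP$ ring in which every prime ideal is contained in a unique maximal ideal. Then $R$ is a finite product of local rings.
\end{lemma}
\begin{proof}
We first recall why $R$ has finitely many maximal ideals. Given distinct maximal ideals $\mm_1,\ldots,\mm_k$, pick $a_i\in\mm_i$ outside the other $\mm_j$. Then $a_i$ divides $\prod_{j\in J}a_j$ iff $i\in J$. By $\NIP$, this bounds $k$.

So let $\mm_1,\ldots,\mm_k$ be all the maximal ideals, and let $I_i\subseteq\mm_i$ be the kernel of $R\to R_{\mm_i}$. Then $\bigcap_i I_i=0$. For $i\neq j$, no prime ideal is disjoint from the multiplicative set $(R\setminus\mm_i)(R\setminus\mm_j)$, so this set contains $0$. That is, $I_i\not\subseteq\mm_j$. Hence the rings $R/I_i$ are local and the ideals $I_i$ are pairwise comaximal. By the Chinese remainder theorem, $R\cong\prod_i R/I_i$.
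\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
We first prove (1). Suppose that $\pp_1$ and $\pp_2$ are incomparable prime ideals containing a common prime ideal. By Zorn's lemma, there is a prime $\pp$ that is maximal among those contained in $\pp_1\cap\pp_2$. It is properly contained in each $\pp_i$, so it is not a maximal ideal. Let $D=R/\pp$ and $K=\Frac(D)$.

By Fact~\ref{fct:johnson} (1), the ideals $\pp$, $\pp_1$ and $\pp_2$ are definable in $R^{\Sh}$. So the expansion of $K$ by $D$ and by the localizations of $D$ at $\pp_1/\pp$ and $\pp_2/\pp$ is $\NIP$. By Fact~\ref{fct:johnson} (2), $K$ has characteristic zero, and hence it is classical by hypothesis. By Lemma~\ref{lem:primes}, the two localizations induce independent definable topologies on $K$. This contradicts Theorem~\ref{thm:independent}.

We now prove (2). Let $f\in R[X]$ be monic and nonconstant, and let $R'=R[X]/(f)$. This ring is interpretable in $R$, so it is $\NIP$. If $\qq$ is a non-maximal prime of $R'$ then, by integrality, $\pp=\qq\cap R$ is a non-maximal prime of $R$, and $\Frac(R'/\qq)$ is a finite extension of $\Frac(R/\pp)$. Finite extensions of classical fields are classical. So $R'$ satisfies the hypothesis of the theorem and, by (1) and Lemma~\ref{lem:product}, it is a finite product of local rings.

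In particular $R$ itself is a finite product of local rings. Let $S$ be one of the factors, and let $g\in S[X]$ be monic and nonconstant. Then $S[X]/(g)$ is a direct factor of one of the rings $R'$ above, so it is a finite product of local rings. This property characterizes henselian local rings~\cite[Chapter I]{Ray70}.

Finally, for any $\NIP$ ring $R$ and any prime $\pp$, the field $\Frac(R/\pp)$ is $\NIP$ by Fact~\ref{fct:johnson} (1). So, if Shelah's conjecture holds, every $\NIP$ ring satisfies the hypothesis of the theorem.
\end{proof}

A field topology is \emph{gt-henselian}~\cite{DWY} if, for every $n\geq 1$ and every neighborhood $P$ of $-1$, the polynomial $X^{n+1}+X^n+a_{n-1}X^{n-1}+\cdots+a_0$ has a root in $P$ whenever the $a_i$ are sufficiently close to $0$. Johnson~\cite{Joh25} proved that definable topologies on $\NIP$ fields have this property in positive characteristic and in finite dp-rank. His translation between rings and topologies gives the following.

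\begin{corollary}
Assume Shelah's conjecture. Then every $\NIP$ domain is a henselian local ring whose prime ideals form a chain, and every definable topology on an $\NIP$ field is gt-henselian.
\end{corollary}
\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:rings}. For the second we use the notation of Section~\ref{sec:hull}. The ring $\Fin$ is a directed union of uniformly definable sets, so it is externally definable in $K^*$. Hence it is an $\NIP$ domain, and so a henselian local ring. Its maximal ideal $\mm$ contains $\Inf$. If all the $a_i$ are in $\Inf$, then Hensel's lemma gives a root $t\in-1+\mm$ of the polynomial above. Since $t$ is a unit and $t^n(t+1)\in\Inf$, we have $t\in-1+\Inf$. The corollary follows by saturation and elementarity.
\end{proof}

Over the real and $p$-adic fields we obtain an unconditional restriction on definable subrings.

\begin{corollary}
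No $\NIP$ expansion of $(\R,+,\cdot)$ defines a proper subring with fraction field $\R$. In an $\NIP$ expansion of $(\Q_p,+,\cdot)$, every definable proper subring with fraction field $\Q_p$ is contained in $\Z_p$.
\end{corollary}
\begin{proof}
Such a subring $D$ is not a field, so it has a nonzero maximal ideal $\mm$. By Fact~\ref{fct:johnson} (1), $D_\mm$ is definable in the Shelah expansion. By Theorem~\ref{thm:independent}, the $D_\mm$-adic topology refines the usual one, and so $D$ is bounded in absolute value. No subring of $\R$ is bounded, and every bounded subring of $\Q_p$ lies in $\Z_p$.
\end{proof}

Our argument does not construct a definable valuation from a definable topology, which is why it uses Shelah's conjecture and not only the henselianity conjecture. We end by asking whether the weaker assumption suffices.

\begin{question}
Does the henselianity conjecture imply the generalized henselianity conjecture?
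\end{question}

\begin{thebibliography}{CKP23}

\bibitem[AG26]{AG26}
P.~And\'ujar Guerrero.
\newblock $\mathrm{NTP}_2$ topological structures.
\newblock arXiv:2604.24522, 2026.

\bibitem[AJ24]{AJ24}
S.~Anscombe and F.~Jahnke.
\newblock Characterizing NIP henselian fields.
\newblock \emph{J. Lond. Math. Soc.} 109, 2024.

\bibitem[CKP23]{CKP23}
P.~Cubides Kovacsics and F.~Point.
\newblock Topological fields with a generic derivation.
\newblock \emph{Ann. Pure Appl. Logic} 174, 2023.

\bibitem[DWY22]{DWY}
P.~Dittmann, E.~Walsberg, and J.~Ye.
\newblock When is the \'etale open topology a field topology?
\newblock arXiv preprint, 2022.

\bibitem[HHJ20]{HHJ20}
Y.~Halevi, A.~Hasson, and F.~Jahnke.
\newblock Definable V-topologies, henselianity and NIP.
\newblock \emph{J. Math. Log.} 20, 2020.

\bibitem[Joh16]{Joh16}
W.~Johnson.
\newblock \emph{Fun with fields}.
\newblock PhD thesis, University of California, Berkeley, 2016.

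\bibitem[Joh20]{Joh20}
W.~Johnson.
\newblock Dp-finite fields VI: the dp-finite Shelah conjecture.
\newblock arXiv preprint, 2020.

\bibitem[Joh22]{Joh22}
W.~Johnson.
\newblock Henselianity in NIP $\mathbb{F}_p$-algebras.
\newblock \emph{Model Theory} 1:115--128, 2022.

\bibitem[Joh23]{Joh23}
W.~Johnson.
\newblock Dp-finite and Noetherian NIP integral domains.
\newblock arXiv preprint, 2023.

\bibitem[Joh25]{Joh25}
W.~Johnson.
\newblock Translating between NIP integral domains and topological fields.
\newblock arXiv preprint, 2025.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar.
\newblock Algebraic varieties over PAC fields.
\newblock \emph{Israel J. Math.} 161:89--101, 2007.

\bibitem[Pre91]{Pre91}
A.~Prestel.
\newblock Algebraic number fields elementarily determined by their absolute Galois group.
\newblock \emph{Israel J. Math.} 73:199--205, 1991.

\bibitem[PZ78]{PZ78}
A.~Prestel and M.~Ziegler.
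\newblock Model theoretic methods in the theory of topological fields.
\newblock \emph{J. Reine Angew. Math.} 299/300:318--341, 1978.

\bibitem[Ray70]{Ray70}
M.~Raynaud.
\newblock \emph{Anneaux locaux hens\'eliens}.
\newblock Lecture Notes in Mathematics 169, Springer, 1970.

\bibitem[Ser79]{Ser79}
J.-P. Serre.
\newblock \emph{Local fields}.
\newblock Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Sim15]{Sim15}
P.~Simon.
\newblock \emph{A guide to NIP theories}.
\newblock Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Wal22]{Wal22}
E.~Walsberg.
\newblock Externally definable quotients and NIP expansions of the real ordered additive group.
\newblock \emph{Trans. Amer. Math. Soc.} 375, 2022.

\end{thebibliography}

\end{document}
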